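# Largeness of restricted Lie algebras: an exponential gap, and presentations with many relators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahturin and Olshanskii proved that a restricted Lie algebra over a perfect field with $n$ generators and at most $n-2$ relators is large. Over every field of characteristic $p$, we characterize the large finitely presented restricted Lie algebras. The maximal first Betti number of a subalgebra of codimension $d$ has order $p^d$ if the algebra is large. Otherwise it is $O(\lambda^d)$, where $\lambda<p$ is the cap set constant. We deduce largeness for presentations with far more relators than generators, for example two generators and up to $\exp(\delta k/\log k)$ arbitrary homogeneous relators of large degree $k$. We also strengthen the other two theorems of Bahturin and Olshanskii and remove all their hypotheses on the field.

## 1. Introduction

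Throughout, $F$ is an arbitrary field of characteristic $p>0$. Unless stated otherwise, *algebra* means restricted Lie algebra over $F$, and subalgebras, ideals and homomorphisms are restricted. An algebra is *large* if some subalgebra of finite codimension maps onto a nonabelian free algebra. An algebra with a large quotient, or a large subalgebra of finite codimension, is itself large. A presentation with $n$ generators and $m$ relators has *deficiency* $n-m$.

### Previous results

Bahturin and Olshanskii [BO] proved the following for **perfect** $F$. In the last two statements, $P$ is an ideal of finite codimension in $G$ that maps onto a nonabelian free algebra.

* **(BO1)** An algebra with a presentation of deficiency at least $2$ is large.
* **(BO2)** For $g_1,\dots,g_s\in P$ and all large $N$, the quotient of $G$ by the relations $g_i^{[p^N]}=0$ is large.
* **(BO3)** If $F$ is also **at most countable** and $G$ is finitely generated, there is an ideal $I\subset P$ of $G$ such that $P/I$ is nil and $G/I$ is infinite-dimensional, residually finite-dimensional, and a direct limit of large algebras.

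To my knowledge, these remain the strongest results on largeness of restricted Lie algebras. For instance, [P] quotes the examples from (BO3) with both field hypotheses.

More is known for groups, where (BO1) is the Baumslag–Pride theorem [BP]. Lackenby [L1] characterized large finitely presented groups by the existence, in a finite index subgroup, of a series of elementary abelian quotients whose ranks grow linearly in the index. Button and Thillaisundaram [BT] deduced that finitely presented groups of $p$-deficiency greater than one are large. Our criterion needs neither a series nor linear growth.

### New results

Let $\Phi(H)$ be the span of all $[a,b]$ and $a^{[p]}$ with $a,b\in H$, and put $b(H)=\dim H/\Phi(H)$. Let $\nu(H)$ be the least number of elements generating $H$ as an ideal of itself. Then $b(H)\le\nu(H)$. Let $b_d(G)$ be the maximum of $b(H)$ over subalgebras $H\subset G$ of codimension $d$, or $0$ if there are none.

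For $0<x\le1$ put
$$\sigma(x)=1+x+\dots+x^{p-1},\qquad \mu(x)=\frac{x\sigma'(x)}{\sigma(x)},\qquad \eta(x)=\sigma(x)\,x^{-\mu(x)}.$$
The distribution on $\{0,\dots,p-1\}$ with weights $x^j/\sigma(x)$ has mean $\mu(x)$ and variance $x\mu'(x)$. Hence $\mu$ increases strictly from $0$ to $(p-1)/2$. Since $(\log\eta)'=-\mu'(x)\log x$, the function $\eta$ also increases strictly, and $\eta(1)=p$. Define $\xi\in(0,1)$ and $\lambda$ by
$$\mu(\xi)=\frac{p-1}{3},\qquad \lambda=\eta(\xi)<p .$$
This $\lambda$ is the constant in the Ellenberg–Gijswijt cap set bound [EG]. For $p=2$ we have $\xi=1/2$ and $\lambda=1.889\ldots$. For $p=3$ we have $\lambda=2.755\ldots$.

We view a free algebra inside the free associative algebra on the same generators. An element has *type* $[k,\ell]$ if all words occurring in it have length between $k$ and $\ell$.

**Theorem A.** *Let $G=\langle x_1,\dots,x_n\mid r_1,\dots,r_m\rangle$, where each $r_j$ has degree at most $\ell$. The following are equivalent.*

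1. *$G$ is large.*
2. *There is $\delta>0$ with $b_d(G)\ge\delta p^d$ for all large $d$.*
3. *Some subalgebra $H$ of finite codimension $d$ satisfies $\nu(H)>1+(n+m)\,\xi^{-\ell/3}\lambda^d$.*

*In particular, either $b_d(G)\asymp p^d$ or $b_d(G)=O(\lambda^d)$.*

**Theorem B.** *Let $G=\langle x_1,\dots,x_n\mid r_1,\dots,r_m\rangle$ with $n\ge2$ and $m\ge1$. Then $G$ is large in each of the following cases.*

1. *$r_j=u_j^{[p^{e_j}]}$ with $e_j\ge0$ and $\sum_jp^{-e_j}<n-1$.*
2. *All $r_j$ have type $[k,\ell]$, where $2\le k\le\ell$ and*
$$\log(2m)\,\log\ell\le\delta_p\,k .$$
*Here $\delta_p>0$ depends only on $p$.*
3. *$m\le\kappa n$ and all $r_j$ have type $[k,\delta n]$. Here $k\ge2$ and $0<\kappa<\xi^{1-k}$ are arbitrary, and $\delta=\delta(p,k,\kappa)>0$.*

Part 1 with all $e_j=0$ is (BO1) over an arbitrary field. Parts 2 and 3 allow very negative deficiency and make no assumption on the form of the relators. For example, in characteristic $2$, any $1.99\,n$ relators without linear terms and of degree at most $\delta n$ define a large algebra.

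**Theorem C.** *Let $P$ be an ideal of finite codimension in an algebra $G$, mapping onto a nonabelian free algebra, and let $g_1,\dots,g_s\in P$. There is $\delta>0$ with the following property. Suppose that $u_1,\dots,u_m$ are elements of type $[k,\ell]$ in the free algebra of rank $s$, with $2\le k\le\ell$ and $\log(2m)\log\ell\le\delta k$. Then the quotient of $G$ by the relations $u_j(g_1,\dots,g_s)=0$ is large.*

Statement (BO2) is the case where the $u_j$ are the $p^N$-th powers of the free generators.

**Theorem D.** *Let $P$ be an ideal of finite codimension $e$ in a finitely generated algebra $G$, mapping onto a nonabelian free algebra. There is an ideal $I\subset P$ of $G$ such that $P/I$ is nil, $G/I$ is residually finite-dimensional, and*
$$b_d(G/I)>\tfrac12\,p^{d-e}\quad\text{for infinitely many }d.$$
*Every finitely presented algebra mapping onto $G/I$ is large. In particular, $G/I$ is a direct limit of large algebras.*

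Infinite-dimensional finitely generated nil algebras are already known over all fields, by work of Golod and of Shestakov and Zelmanov; see [P]. Theorem D extends the full statement (BO3) to all fields and adds homology growth of the largest possible order. Since $P/I$ is nil, $G/I$ is not large. So the gap in Theorem A requires finite presentability.

### Method and credits

We rewrite the relators of a subalgebra using the algebra $F[z_1,\dots,z_d]/(z_i^p)$. The construction is a version of the Kaluzhnin–Krasner embedding; compare [PRS]. We then kill the generators indexed by monomials in the lowest third of the degree range. All relators become linear except those indexed by the highest third. Both thirds contain only $O(\lambda^d)$ monomials.

This division into thirds is the idea of Croot–Lev–Pach [CLP] and Ellenberg–Gijswijt [EG], in the form for powers of an ideal used in [BCCGU]. Section 5 uses a Golod–Shafarevich count, similar to the one for groups in [L2]. Section 6 combines the strategy of [OO] and [BO] with deficiency bookkeeping in the style of Schlage-Puchta [S].

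We use the restricted Poincaré–Birkhoff–Witt theorem (PBW), Jacobson's formula for $(a+b)^p$, and Witt's dimension formula, all in [J]. We also use Witt's theorem that every subalgebra of a free restricted Lie algebra is free [W], [BKS]. None of these requires a perfect field.

## 2. Subalgebras of finite codimension

Write $u(G)$ for the restricted enveloping algebra, and use a superscript $+$ for augmentation ideals. For $\alpha\in\{0,\dots,p-1\}^d$ write
$$|\alpha|=\sum_i\alpha_i,\qquad t^\alpha=t_1^{\alpha_1}\cdots t_d^{\alpha_d},\qquad(\operatorname{ad}t)^\alpha=(\operatorname{ad}t_1)^{\alpha_1}\cdots(\operatorname{ad}t_d)^{\alpha_d}.$$

**Lemma 1** (compare [BO]). *Let $t_1,\dots,t_d$ be a basis of an algebra $G$ modulo a subalgebra $H$. If the ideal of $G$ generated by a set $S$ lies in $H$, then it is generated as an ideal of $H$ by the elements $(\operatorname{ad}t)^\alpha s$, $s\in S$.*

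*Proof.* The ideal is spanned by the iterated $p$-th powers of elements of the adjoint $u(G)$-submodule generated by $S$. By PBW, $u(G)=\bigoplus_\alpha u(H)t^\alpha$. ∎

We fix the following notation for a finite presentation.

* $L\subset U=F\langle X\rangle$ is the free algebra on a set $X$ of size $n$, so $U=u(L)$.
* $R$ is the ideal of $L$ generated by $r_1,\dots,r_m$, which have degree at most $\ell$, and $G=L/R$.
* $H=K/R$ is a subalgebra of codimension $d$, and $t_1,\dots,t_d$ is a basis of $L$ modulo $K$.
* $C=U/KU$. This is a right $U$-module with basis $\{t^\alpha\}$. Since $UR=RU\subset KU$, the ideal $R$ acts on $C$ as zero.

As $U^+=\bigoplus_{x\in X}Ux$, the space
$$Y=U^+/KU^+=C\otimes_UU^+=\bigoplus_{x\in X}C\otimes x$$
has dimension $np^d$. The map $Y\to C$, $c\otimes u\mapsto cu$, has image $U^+/KU$ and kernel $Z=KU/KU^+$. Therefore
$$\dim Z=(n-1)p^d+1 .$$

**Lemma 2.**

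* (a) *$K$ is free of rank $\dim Z$ (Kukin's formula).*
* (b) *$H$ has a finite presentation of deficiency $1+(n-m-1)p^d$.*
* (c) *Each $C\otimes r_j$ lies in $Z$, and $b(H)\ge\dim\big(Z/\sum_jC\otimes r_j\big)$.*

*Proof.* Put $B=u(K)$. By PBW,
$$KU=B^+\oplus\bigoplus_{\alpha\ne0}B^+t^\alpha,\qquad KU^+=(B^+)^2\oplus\bigoplus_{\alpha\ne0}B^+t^\alpha .$$
So $Z\cong B^+/(B^+)^2$. By Witt's theorem $K$ is free, and $B$ is the free associative algebra on the same generators. Hence $h\mapsto1\otimes h$ induces an isomorphism $K/\Phi(K)\cong Z$. This proves (a), and (b) follows from Lemma 1.

For (c), note that $Ur_j\subset KU$, that $Ur_jU^+\subset KU^+$, and that $R\subset\sum_jUr_jU$. Thus $1\otimes R\subset\sum_jC\otimes r_j\subset Z$, while $H/\Phi(H)\cong Z/(1\otimes R)$. ∎

We also use two elementary facts. First, $b(H)$ is at least the deficiency of any finite presentation of $H$. Second, if $b(H)>0$ then $H$ has a subalgebra of codimension one, because every subspace containing $\Phi(H)$ is a subalgebra.

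## 3. A rewriting procedure

### The coefficient algebra

The coproduct of $U$, for which $L$ is primitive, descends to $C$. So $O=C^*$ is a commutative associative algebra. We have
$$\Delta(t^\gamma)=\sum_{\alpha+\beta=\gamma}\binom{\gamma}{\alpha}t^\alpha\otimes t^\beta,$$
so the map $f\mapsto\sum_\alpha f(t^\alpha)z^\alpha/\alpha!$ identifies $O$ with
$$F[z_1,\dots,z_d]/(z_1^p,\dots,z_d^p).$$
Its maximal ideal is $\mathfrak m=\{f:f(1)=0\}$. Put $D=(p-1)d$, so that $\mathfrak m^{D+1}=0$. By convention, $\mathfrak m^s=O$ for $s\le0$.

The rule $(u\cdot f)(c)=f(cu)$ makes $O$ a left $U$-module. Elements of $L$ act by derivations, and $R$ acts as zero. In particular,
$$g\cdot\mathfrak m^s\subset\mathfrak m^{s-1}\qquad(g\in L).\tag{1}$$

Since $t_i\cdot z_j\equiv\delta_{ij}\pmod{\mathfrak m}$, the map $\mathfrak m^s/\mathfrak m^{s+1}\to\mathfrak m^{s-1}/\mathfrak m^s$ induced by $t_i$ is $\partial/\partial z_i$. A nonconstant polynomial with all exponents less than $p$ has a nonzero partial derivative. Hence, for $s\ge1$,
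$$f\in\mathfrak m^s\ \text{ and }\ L\cdot f\subset\mathfrak m^s\quad\Longrightarrow\quad f\in\mathfrak m^{s+1}.\tag{2}$$

### Rewritten words

Let $\mathbb T$ be the tensor algebra of $Y$. Let $E\subset\mathbb T$ be the free restricted Lie algebra on the vector space $Y$. We identify the associative algebra $\mathbb T\otimes O$ with $\operatorname{Hom}(C,\mathbb T)$, and let $U$ act on the factor $O$. Evaluation at $1\in C$ is multiplicative. Since $O$ is commutative, $E\otimes O$ is a restricted Lie subalgebra of $\mathbb T\otimes O$.

For $x\in X$, define $a_x\in Y\otimes O$ by $a_x(c)=c\otimes x$. Define a representation $\nabla$ of $U$ on $\mathbb T\otimes O$ by
$$\nabla_x(f)=x\cdot f+a_xf\qquad(x\in X).$$
For $u\in U$ put $a_u=\nabla_u(1)$.

Let $v=y_1\cdots y_s$ be a nonempty word in $X$. By the Leibniz rule and induction on $s$,
$$a_v=(y_1\cdots y_{s-1})\cdot a_{y_s}+\sum\,(v_1\cdot a_{x_1})\cdots(v_e\cdot a_{x_e}).\tag{3}$$
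In each term of the sum, $e\ge2$, the $x_i$ are letters of $X$, and the $v_i$ are words with $\sum_i(|v_i|+1)=s$. Note that $(v_i\cdot a_{x_i})(c)=c\otimes v_ix_i$. Likewise, the first term of (3) takes the value $c\otimes v$ at $c$.

For $g\in L$ we claim that
$$a_g\in E\otimes O\qquad\text{and}\qquad\nabla_g(f)=g\cdot f+a_gf .\tag{4}$$
Indeed, the left multiplications by elements of $E\otimes O$ form a restricted Lie algebra of operators. It is normalized by the operators $f\mapsto g\cdot f$. By Jacobson's formula, the set of $g\in L$ for which $f\mapsto\nabla_g(f)-g\cdot f$ is such a multiplication is a subalgebra. This set contains $X$, so it equals $L$. Taking $f=1$ gives (4).

Since $R$ acts as zero on $O$, formula (4) implies
$$a_{[g,r]}=g\cdot a_r+[a_g,a_r],\qquad a_{r^{[p]}}=a_r^{\,p}\qquad(g\in L,\ r\in R).\tag{5}$$
For $h\in K$ we have $(h\cdot f)(1)=0$, so $(\nabla_hf)(1)=a_h(1)f(1)$. It follows that
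$$\psi:K\to E,\qquad\psi(h)=a_h(1),$$
is a homomorphism.

**Proposition 3.** *There is a vector space complement $Z'$ to $Z$ in $Y$ such that $H$ is isomorphic to the quotient of $E$ by the ideal generated by $Z'$ and all $a_{r_j}(c)$, where $1\le j\le m$ and $c\in C$.*

*Proof.* Let $Y_i\subset Y$ be the image of the elements of $U^+$ of degree at most $i$. Thus $Y_0=0$ and $\bigcup_iY_i=Y$. By extending complements successively, choose $Z'$ so that
$$Y_i=(Z\cap Y_i)\oplus(Z'\cap Y_i)\quad\text{for all }i.$$

*Step 1: each $z\in Z\cap Y_i$ equals $1\otimes h$ for some $h\in K$ of degree at most $i$.*

Choose a basis of $K$ adapted to the filtration by degree. The top homogeneous components of its elements are linearly independent. Complete these components to a basis of $L$ by adding homogeneous elements. The added elements also complete the basis of $K$ to a basis of $L$. Order this last basis with the elements of $K$ first.

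By PBW, the ordered monomials in this basis have linearly independent top components. So an element of degree at most $i$ involves only ordered monomials of degree at most $i$.

Now represent $z$ by $u\in KU$ of degree at most $i$. Every ordered monomial in $u$ starts with an element of $K$. Those with more than one factor lie in $KU^+$, and discarding them leaves the required $h$.

*Step 2: $\psi$ induces an isomorphism $K\to E/(Z')$.*

Take $z$ and $h$ as in Step 1. By (3), $\psi(h)-z$ lies in the tensor algebra of $Y_{i-1}$. It also lies in $E$. Applying the endomorphism of $\mathbb T$ induced by a projection $Y\to Y_{i-1}$, we see that it lies in the subalgebra of $E$ generated by $Y_{i-1}$.

By induction on $i$, the subalgebra generated by $\psi(K)$ and $Z'$ therefore contains every $Y_i$. So $K\to E/(Z')$ is onto.

Both algebras are free of rank $\dim Z$. A surjective endomorphism of a finitely generated free algebra is injective, because it is bijective on each finite-dimensional quotient by the components of degree greater than $i$. This proves Step 2.

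*Step 3: an ideal $J$ of $E$ contains $\psi(R)$ if and only if it contains all $a_{r_j}(c)$.*

By (5), the set $\{r\in R:a_r\in J\otimes O\}$ is an ideal of $L$. If it contains all $r_j$, then it equals $R$, and $\psi(R)\subset J$.

Conversely, suppose $\psi(R)\subset J$, and let bars denote images in $(E/J)\otimes O$. Then $\bar a_r\in(E/J)\otimes\mathfrak m$ for all $r\in R$. Suppose that $\bar a_r\in(E/J)\otimes\mathfrak m^s$ for all $r\in R$, where $s\ge1$. By (5),
$$g\cdot\bar a_r=\bar a_{[g,r]}-[\bar a_g,\bar a_r]\in(E/J)\otimes\mathfrak m^s\qquad(g\in L).$$
By (2), $\bar a_r\in(E/J)\otimes\mathfrak m^{s+1}$. Since $\mathfrak m$ is nilpotent, all $\bar a_r$ vanish.

Steps 2 and 3 prove the proposition. ∎

## 4. Truncation and the proof of Theorem A

**Proposition 4.** *For each integer $q\ge0$, the algebra $H$ has a quotient $\overline H$ with the following properties.*

* (a) *$\overline H$ has a finite presentation of deficiency at least*
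$$\nu(H)-n\dim(O/\mathfrak m^q)-m\dim\mathfrak m^{2q-\ell}.$$
* (b) *If $2q-\ell>D$, then $\overline H$ is free of rank at least*
$$n\dim\mathfrak m^q-m\dim\mathfrak m^{q-\ell}-p^d .$$

*Proof.* Let $C_s\subset C$ be the annihilator of $\mathfrak m^s$. Put $W=\bigoplus_{x\in X}C_q\otimes x$, a subspace of $Y$ of dimension $n\dim(O/\mathfrak m^q)$. Define $\overline H$ by adding the relations $W=0$ to the presentation in Proposition 3.

Work modulo $W$. Each $a_x$ now has coefficients in $\mathfrak m^q$. By (1) and (3), the part of $a_{r_j}$ of tensor degree $e$ has coefficients in $\mathfrak m^{eq-\ell}$. Therefore the relator $a_{r_j}(c)$

* is zero if $c\in C_{q-\ell}$;
* is linear, meaning that it lies in $Y/W$, if $c\in C_{2q-\ell}$.

The relators from $Z'$ are linear too. Eliminate all these linear relators by passing to a quotient of the vector space of generators. It remains to impose the $a_{r_j}(c)$ for $c$ in a basis of a complement to $C_{2q-\ell}$. This gives a presentation of $\overline H$ with $m\dim\mathfrak m^{2q-\ell}$ relators. Its number of generators is at least $\nu(\overline H)\ge\nu(H)-\dim W$, which proves (a).

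If $2q-\ell>D$, all relators are linear, so $\overline H$ is free. We have $\dim Y/W=n\dim\mathfrak m^q$ and $\dim Z'=p^d-1$. The $a_{r_j}(c)$ span a subspace of $Y/W$ of dimension at most $m\dim\mathfrak m^{q-\ell}$. This proves (b). ∎

**Corollary 5.** *Over any field, an algebra with a finite presentation of deficiency at least $2$ is large.*

*Proof.* Such an algebra has a subalgebra of codimension one. By Lemma 2(b), that subalgebra has a presentation of deficiency at least $p+1$. So we may assume $n-m\ge3$. Repeating the argument gives subalgebras of every codimension $d$.

Take $q=\lfloor(D+\ell)/2\rfloor+1$. The ratio $p^{-d}\dim\mathfrak m^s$ is the probability that a sum of $d$ independent uniform elements of $\{0,\dots,p-1\}$ is at least $s$. Both $q$ and $q-\ell$ differ from the mean $D/2$ by a bounded amount. By the central limit theorem, the ratios for $s=q$ and $s=q-\ell$ tend to $1/2$ as $d\to\infty$.

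Proposition 4(b) now gives free quotients of rank at least $\big(\tfrac{n-m}{2}-1-o(1)\big)p^d$, which tends to infinity. ∎

**Proof of Theorem A.**

*1 implies 2.* Some subalgebra of codimension $d_0$ maps onto the free algebra of rank two. That free algebra has subalgebras of every codimension $i$, and they are free of rank $p^i+1$. Taking preimages gives $b_d(G)>p^{d-d_0}$ for $d\ge d_0$.

*2 implies 3.* This holds because $\nu(H)\ge b(H)$ and $\lambda<p$.

*3 implies 1.* Let $M(s)$ be the number of $\alpha\in\{0,\dots,p-1\}^d$ with $|\alpha|\le s$. Then
$$M(s)\le\sum_\alpha\xi^{|\alpha|-s}=\sigma(\xi)^d\xi^{-s},\qquad\text{so}\qquad M\Big(\frac{D+\ell}3\Big)\le\xi^{-\ell/3}\lambda^d .$$
Take $q=\lceil(D+\ell)/3\rceil$. Using the symmetry $\alpha_i\mapsto p-1-\alpha_i$ for the second equality, we have
$$\dim(O/\mathfrak m^q)=M(q-1),\qquad\dim\mathfrak m^{2q-\ell}=M(D+\ell-2q).$$
Both arguments are at most $(D+\ell)/3$. By Proposition 4(a), $\overline H$ has a presentation of deficiency at least
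$$\nu(H)-(n+m)\xi^{-\ell/3}\lambda^d>1 .$$
By Corollary 5, $\overline H$ is large, and hence so is $G$.

The final assertion follows because $b_d(G)\le(n-1)p^d+1$ by Lemma 2(a). ∎

## 5. Presentations with many relators

**Proof of Theorem B(1).** Let $H$ have codimension $d$. For a relator $r=u^{p^e}$ we have $c\otimes r=cu^{p^e-1}\otimes u$. The operator $u$ on $C$ satisfies $u^{p^e}=0$. So the rank of $u^{p^e-1}$ is the number of Jordan blocks of size $p^e$, which is at most $p^{d-e}$. Lemma 2(c) gives
$$b(H)\ge1+\Big(n-1-\sum_jp^{-e_j}\Big)p^d .$$
This is positive, so subalgebras of every codimension exist by induction. Theorem A applies. ∎

The other two parts follow from a criterion of Golod–Shafarevich type. At $\tau=1$, its inequality would reduce to the hypothesis $1+m<n$ of (BO1). The gain comes from allowing $\tau<1$.

**Proposition 6.** *Fix $\theta\in(\xi,1)$ and $\varepsilon\in(0,1)$. There is $A=A(p,\theta,\varepsilon)>0$ with the following property. Let $G=\langle x_1,\dots,x_n\mid r_1,\dots,r_m\rangle$, where $n\ge2$ and $r_j$ has type $[k_j,\ell]$ with $k_j\le\ell$. Suppose that an integer $w\ge1$ and the number $\tau=\theta^{1/w}$ satisfy*
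$$w<\min_jk_j,\qquad \frac{n^w}{w}\ge A\ell,\qquad 1+\sum_j\tau^{k_j}\le(1-\varepsilon)n\tau .$$
*Then $G$ is large.*

*Proof.* Let $K$ be the sum of the components of $L$ of degree greater than $w$. It is an ideal containing $R$. Put $H=K/R$, and take the $t_i$ homogeneous, of degrees $w_i\le w$. By Witt's dimension formula, the degree $w$ component of the ordinary free Lie algebra has dimension at least $n^w/(2w)$. Hence
$$d\ge A\ell/2 .\tag{6}$$

The spaces $C$, $Y$ and $Z$ are graded. Let $N(s)=\dim C_{\le s}$. Then $\dim Z_{\le s}\ge nN(s-1)-N(s)$. The projection of $C\otimes r_j$ to $Z_{\le s}$ has dimension at most $N(s-k_j)$. By Lemma 2(c), for every integer $s$,
$$b(H)\ge\beta(s):=nN(s-1)-N(s)-\sum_jN(s-k_j).$$
Put $\Pi=\prod_i\sigma(\tau^{w_i})$. Since $\sum_sN(s)\tau^s=\Pi/(1-\tau)$, the hypothesis gives
$$\sum_s\beta(s)\tau^s\ge\frac{\varepsilon n\tau\,\Pi}{1-\tau}.\tag{7}$$

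Choose $\alpha$ at random with probability $\tau^{\deg t^\alpha}/\Pi$, and let $S=\deg t^\alpha=\sum_iw_i\alpha_i$. The $\alpha_i$ are independent, so
$$\mathbb ES=\sum_iw_i\,\mu(\tau^{w_i}),\qquad\operatorname{Var}S\le p^2w^2d .$$
Put $s_0=\lceil\mathbb ES-pw\sqrt{2d/\varepsilon}\,\rceil$. Chebyshev's inequality gives $\Pr(S<s_0)\le\varepsilon/2$. Since $\beta(s)\le nN(s-1)$,
$$\sum_{s\le s_0}\beta(s)\tau^s\le n\tau\sum_{s<s_0}N(s)\tau^s\le\frac{n\tau\,\Pi\,\Pr(S<s_0)}{1-\tau}\le\frac{\varepsilon n\tau\,\Pi}{2(1-\tau)} .$$
The terms of (7) with $s>s_0$ contribute at most $b(H)\tau^{s_0+1}/(1-\tau)$. Therefore $b(H)\ge\frac{\varepsilon n}2\,\Pi\,\tau^{-s_0}$.

Now $\Pi\,\tau^{-\mathbb ES}=\prod_i\eta(\tau^{w_i})\ge\eta(\theta)^d$, because $\tau^{w_i}\ge\theta$. Hence
$$b(H)\ge\frac{\varepsilon n}{2}\,\theta^{\,p\sqrt{2d/\varepsilon}}\,\eta(\theta)^d .\tag{8}$$

On the other hand, $m\xi^\ell\le\sum_j\tau^{k_j}\le n$. Together with (6), this gives
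$$1+(n+m)\xi^{-\ell/3}\lambda^d\le3n\,\xi^{-2\ell}\lambda^d\le3n\,\big(\xi^{-4/A}\lambda\big)^d .\tag{9}$$
Since $\eta(\theta)>\lambda$, we can choose $A$ so large that $\xi^{-4/A}\lambda\le\sqrt{\lambda\,\eta(\theta)}$ and
$$\frac\varepsilon2\,\theta^{\,p\sqrt{2d/\varepsilon}}\Big(\frac{\eta(\theta)}{\lambda}\Big)^{d/2}>3\qquad\text{for all }d\ge A/2 .$$
This choice depends only on $p$, $\theta$ and $\varepsilon$. The right side of (8) then exceeds the right side of (9), and Theorem A shows that $G$ is large. ∎

**Proof of Theorem B(2).** Setting $x_3=\dots=x_n=0$ preserves the type of each relator, so we may assume $n=2$. Take $\theta=(1+\xi)/2$ and $\varepsilon=1/4$, and let $A$ be given by Proposition 6.

Choose $A'=A'(p)\ge2$ so large that, for all $\ell\ge2$, the integer $w=\lceil A'\log\ell\rceil$ satisfies $2^w/w\ge A\ell$ and $\tau=\theta^{1/w}\ge5/6$. Since $w\le2A'\log\ell$, the hypothesis gives
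$$\frac kw\ge\frac{\log(2m)}{2A'\delta_p}.$$
If $\delta_p$ is small enough in terms of $p$, this forces $k>w$ and $m\tau^k=m\theta^{k/w}\le1/4$. Then $1+m\tau^k\le\frac54\le\frac34\cdot2\tau$, and Proposition 6 applies. ∎

**Proof of Theorem B(3).** Choose $\theta\in(\xi,1)$ with $\kappa\theta^{k-1}<1$, and write $\kappa\theta^{k-1}=1-2\varepsilon$. Let $A$ be given by Proposition 6, and put $\delta=\min(1/A,\varepsilon\theta)$.

We may assume that some relator is nonzero. Then $\delta n\ge k$, and in particular $\varepsilon\theta n\ge1$. Hence
$$1+m\theta^k\le1+(1-2\varepsilon)n\theta\le(1-\varepsilon)n\theta .$$
Proposition 6 applies with $w=1$ and $\ell=\lfloor\delta n\rfloor$. ∎

**Proof of Theorem C.** Let $\varphi$ map $P$ onto the free algebra on $x,y$, and extend it to $u(P)\to F\langle x,y\rangle$. Let $t_1,\dots,t_e$ be a basis of $G$ modulo $P$. Let $I$ be the ideal of $G$ generated by the $u_j(g_1,\dots,g_s)$. By Lemma 1, it is generated as an ideal of $P$ by the $mp^e$ elements $(\operatorname{ad}t)^\alpha u_j(g_1,\dots,g_s)$.

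By the Leibniz rule, each of these is a linear combination of products of between $k$ and $\ell$ factors from the fixed finite set $\{(\operatorname{ad}t)^\beta g_i\}\subset P$. Choose $a\ge1$ such that $\varphi$ maps this finite set to elements of type $[1,a]$.

Then $P/I$ maps onto an algebra with two generators and $mp^e$ relators of type $[k,a\ell]$. Moreover,
$$\log(2mp^e)\log(a\ell)\le(1+e\log_2p)(1+\log_2a)\,\log(2m)\log\ell .$$
For small enough $\delta$, Theorem B(2) shows that $P/I$ is large. Hence so is $G/I$. ∎

## 6. Nil quotients: proof of Theorem D

By Lemma 2(a), a subalgebra of finite codimension in a finitely generated algebra is finitely generated. Also, $\Phi$ takes ideals of $G$ to ideals of $G$. So the iterates $\Phi^i(P)$ are ideals of finite codimension in $G$. Clearly $v^{[p^i]}\in\Phi^i(P)$ for all $v\in P$.

**Construction.** We build subalgebras $P=H_0\supset H_1\supset\cdots$ and $J_0\subset J_1\subset\cdots$. Writing $d_i=\dim P/H_i$, we require that

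* $\Phi^i(P)\subset H_i$, and $J_i$ is an ideal of $H_i$;
* $H_i/J_i$ has a finite presentation of deficiency $1+\gamma_ip^{d_i}$, with $\gamma_i>1/2$.

Let $J_0$ be the kernel of a surjection from $P$ to the free algebra of rank two, so that $\gamma_0=1$. Given $H_i$ and $J_i$, put $H_{i+1}=\Phi(H_i)+J_i$. Then
$$d_{i+1}-d_i=b(H_i/J_i)>\tfrac12p^{d_i}.\tag{10}$$

Choose a finite-dimensional subspace $V\subset P$, as specified below. Let $W\subset H_{i+1}$ be the span of all $v^{[p^{i+1}]}$ with $v\in V$. Let $J_{i+1}$ be the ideal of $H_{i+1}$ generated by $J_i$ and $W$. By Lemma 2(b), we can take
$$\gamma_{i+1}=\gamma_i-p^{-d_{i+1}}\dim W .$$
Computed in $u(G)$, the power $v^{p^{i+1}}$ is a polynomial of degree $p^{i+1}$ in the coordinates of $v$. So $\dim W\le(p^{i+1}+1)^{\dim V}$. By (10), $d_i/i\to\infty$. Thus, for fixed $V$, the loss $p^{-d_{i+1}}\dim W$ tends to $0$ as $i\to\infty$.

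Since $P$ is finitely generated, it is a union of finite-dimensional subspaces $V_1\subset V_2\subset\cdots$. Choose $V=0$, which costs nothing, until the choice $V=V_1$ keeps $\gamma_{i+1}>1/2$. Make that choice, then wait in the same way for $V_2$, and so on. Each wait is finite, so every $V_j$ is eventually used.

**The quotient.** Let $N_i$ be the largest ideal of $G$ contained in $H_i$, and put $I=\bigcap_iN_i$. Each $N_i$ contains $\Phi^i(P)$, so $G/I$ is residually finite-dimensional. Since $\Phi(H_i)+I\subset H_{i+1}$, inequality (10) gives
$$b(H_i/I)>\tfrac12p^{d_i}.$$
The codimension of $H_i/I$ in $G/I$ is $d_i+e$, so this is the stated growth.

By taking preimages, the same lower bound holds in any algebra mapping onto $G/I$. If that algebra is finitely presented, it is large by Theorem A. Being finitely generated, $G/I$ is a direct limit of such algebras.

**Nility.** Let $v\in P$. By construction, $g=v^{[p^i]}$ lies in $J_i\cap\Phi^i(P)$ for some $i$. Let $t_1,\dots,t_d$ be a basis of $G$ modulo $H_i$, and choose $N$ with $p^N>(p-1)d$.

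In $u(G)$, the element $(\operatorname{ad}t)^\alpha(g^{p^N})$ is a linear combination of products of $p^N$ factors of the form $(\operatorname{ad}t)^\beta g$. All these factors lie in $\Phi^i(P)\subset H_i$. Since $|\alpha|<p^N$, each product has a factor equal to $g$. So this element of $H_i$ maps to zero in $u(H_i/J_i)$, and therefore lies in $J_i$.

The ideal of $G$ generated by $g^{[p^N]}$ lies in $\Phi^i(P)\subset H_i$. By Lemma 1, it lies in $J_i$. Since $J_i\subset H_j$ for all $j$, it lies in $I$. Hence $v^{[p^{i+N}]}\in I$, and $P/I$ is nil. ∎

## 7. How sharp are the bounds?

**Theorem B(2) is optimal up to the constant and the factor $\log\ell$.** In the free algebra of rank two, take as relators a basis of the components of degrees $k,\dots,pk$. There are fewer than $2^{pk+1}$ relators, all of type $[k,pk]$. The quotient is finite-dimensional, so it is not large.

**For odd $p$, the base $\lambda$ in Theorem A cannot be lowered below $\sqrt p$.** Consider the restricted version of a Lie algebra of G. Baumslag [B]:
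$$G=\langle a,s,t\mid[s,t],\ \ [t,a]-[s,[s,a]],\ \ [a,[s,a]]\rangle .$$
Put $a_i=(\operatorname{ad}s)^ia$, so that $[t,a_i]=a_{i+2}$. Define a linear map $F[x,y]\to G$ by $x^iy^j\mapsto[a_i,a_j]$.

Applying $\operatorname{ad}s$ and $\operatorname{ad}t$ shows that its kernel is stable under multiplication by $x+y$ and $x^2+y^2$. For odd $p$, these generate the ring of symmetric polynomials. The kernel contains $1$ and $y$, which generate $F[x,y]$ as a module over that ring. So the $a_i$ commute. Thus $G$ is metabelian and is not large.

Let $Q$ be the free abelian restricted Lie algebra on $s,t$. Then $G$ maps onto $F[x]\rtimes Q$, where $F[x]$ is abelian with zero $p$-map and $s,t$ act as multiplication by $x,x^2$. The subalgebra generated by $F[x]$, $s^{[p^i]}$ and $t^{[p^i]}$ has codimension $2i$ and maps onto $F[x]/(x^{p^i})$. Hence $b_d(G)\ge p^{d/2}$ for all even $d$.

I do not know the optimal base in Theorem A, or whether the factor $\log\ell$ in Theorem B(2) is necessary.
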